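\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}

\title{Oil and water: a short proof of the order\\ and the shape of the odometer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the oil and water model on $\Z$, a site holding both species of particle
\textbf{fires} one of each to independently chosen neighbors. Candellero,
Ganguly, Hoffman and Levine proved that if $n$ particles of each species start
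at the origin, then the number of firings per site has order $n^{4/3}$, outside
an event of stretched exponential probability. We give a short proof, which
averages the mass balance equation over blocks and applies the maximum
principle. The upper and lower bounds come from a single estimate, and that
estimate also establishes the scaling limit conjectured by these authors.
\end{abstract}

\section{Introduction and Main Results}\label{s.intro}

We consider the following system of two species of particles on $\Z$, known as
\emph{oil} and \emph{water}. Initially the origin holds $n$ particles of each
species and all other sites are empty. In each round, every site that holds both
species \textbf{fires}: one of its oil particles and one of its water particles
take independent simple random walk steps. The process ends once the two species
occupy disjoint sets of sites.

\begin{definition}
The \textbf{odometer} is the random function $u$ whose value at $x\in\Z$ counts
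the firings of $x$ during the whole process.
\end{definition}

Our aim is a simple proof of the main theorem of Candellero, Ganguly, Hoffman
and Levine \cite[Theorem 1.1]{CGHL}.

\begin{theorem}\label{t.order}
There are constants $\epsilon,c,C>0$ such that, for all sufficiently large $n$,
\begin{itemize}
\item[i.] $\displaystyle
\P\Big(\sup_{x\in\Z}u(x)>Cn^{4/3}\Big)<e^{-n^\epsilon}$;
\item[ii.] $\displaystyle
\P\Big(\inf_{|x|\le cn^{1/3}}u(x)<cn^{4/3}\Big)<e^{-n^\epsilon}$.
\end{itemize}
\end{theorem}

We obtain both parts at once by comparing $u$ with an explicit function. For
real $\xi$ and $x$, put
\[
w(\xi)=\frac1{72\pi}\big((18\pi)^{1/3}-|\xi|\big)_+^4,
\qquad W(x)=n^{4/3}\,w(x/n^{1/3}),
\]
where $z_+=\max(z,0)$. The support of $W$ is $[-R,R]$, with $R=(18\pi n)^{1/3}$.

\begin{theorem}\label{t.shape}
There is a constant $C$ such that, for all $n\ge1$ and $\lambda\ge1$,
\[
\P\Big(\sup_{x\in\Z}|u(x)-W(x)|>C\lambda^{32}n^{5/4}\Big)\le Cn^3e^{-\lambda}.
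\]
\end{theorem}

Since $5/4<4/3$, Theorem~\ref{t.order} follows on taking $\lambda$ to be a small
power of $n$. The next statement, which is Conjecture~1.3 of \cite{CGHL},
follows on integrating over $\lambda$.

\begin{corollary}\label{c.limit}
As $n\to\infty$, we have $n^{-4/3}\sup_x|u(x)-\E u(x)|\to0$ in probability, and
$n^{-4/3}\,\E u(\lfloor n^{1/3}\xi\rfloor)\to w(\xi)$ uniformly in $\xi\in\R$.
\end{corollary}

We can also locate most of the particles. Write $F(r)$ for the number of
particles whose final position has absolute value greater than $r$.

\begin{corollary}\label{c.spread}
For every $\alpha>15/16$ there is $\delta>0$ such that
$\P(F(R)>n^{\alpha})<e^{-n^\delta}$ for all sufficiently large $n$.
\end{corollary}

This contains \cite[Theorem 1.2]{CGHL}, which bounds $F(n^{1/3+\epsilon})$ by
$n^{1-\epsilon/2}$ for small $\epsilon>0$.

\subsection{Related work: abelian networks and internal aggregation}

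Bond and Levine \cite{BL} proposed oil and water as an example of an abelian
network with more than one type of particle. To our knowledge, the only earlier
proof of Theorem~\ref{t.order} is the one in \cite{CGHL}. There the upper bound
rests on the fact that the number of oil--water pairs is a supermartingale,
whose drift counts the firings next to sites with equal amounts of the two
species. Estimating that count takes a coupling with a second version of the
process and a decomposition of the support of $u$ according to $68$ height
scales. The lower bound is a separate argument that uses the upper bound.
Candellero, Stauffer and Taggi \cite{CST} later used the same drift to prove
fixation at all densities on vertex-transitive graphs. The proof below does not
use the number of pairs.

Several of our ingredients are due to \cite{CGHL}: the balance equations of
Section~\ref{s.model}, the gradient bound that they imply, the function $w$, and
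the equation $w''=\sqrt{2w/\pi}$. We prove what we need of them. In
\cite[Section 6]{CGHL} this differential equation is derived by replacing $u(x)$
with $\E u(x)$ in a limit of summation, a step that assumes the conjecture. Our
main observation is that one can use the value of $u$ at a nearby site instead,
and that this needs no assumption.

Smoothing an odometer in order to control its Laplacian is a device of Levine
and Peres \cite[Section 4]{LP}, who applied it to rotor-router aggregation.
Replacing a block average by a function of a slowly varying parameter is
familiar from hydrodynamic limits \cite{GPV}. For another comparison of a random
odometer with a deterministic one, with an error bounded in terms of the
odometer itself, see the work of Bou-Rabee and Panagiotis on parking \cite{BP}.

\subsection{Main ideas behind the proofs}

Let $A_x(k)$ and $B_x(k)$ be the total displacements of the first $k$ oil
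particles and the first $k$ water particles fired from $x$. As functions of $k$,
these are independent simple random walks. At the end of the process every site
lacks one of the species. For $y\ne0$, this says that the discrete Laplacian of
$u$ at $y$ equals
\[
\max\big\{A_{y+1}(u(y+1))-A_{y-1}(u(y-1)),\;
B_{y+1}(u(y+1))-B_{y-1}(u(y-1))\big\}.
\]
If $u(y\pm1)$ were both equal to a deterministic number $k$, this would have
mean about $\sqrt{2k/\pi}$. The difficulty is that $u$ depends on the walks.

However, there are only $2n$ particles, so the gradient of $u$ is $O(n)$, which
is much smaller than $n^{4/3}$. On a short block of sites we may therefore
replace all the values of $u$ by a single number $k$. This number is still
random, but a union bound shows that the law of large numbers holds on the block
for \emph{every} $k$ at once. So, after averaging over blocks, $u$ nearly solves
\[
\Delta u=\sqrt{2u/\pi}-2n\delta_0,
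\]
and so does $W$. The right side is increasing in $u$, and hence the maximum
principle forces the two approximate solutions to be close.

\subsection{Outline}

Section~\ref{s.model} constructs the process and records the balance equations.
Section~\ref{s.time} bounds the expected number of firings, which limits the
range of the union bound. Theorem~\ref{t.shape} is proved in
Section~\ref{s.shape}, and the other results are read off from it in
Section~\ref{s.conseq}. Section~\ref{s.open} lists what remains open. The union
bound is carried out in the Appendix. Apart from textbook facts, the only result
we use without proof is the bounded differences inequality, which is stated
there.

\section{Rigorous definition of the model}\label{s.model}

As in \cite{DF,CGHL}, we attach the randomness to the sites. Let
$(X^x_k,Y^x_k)_{x\in\Z,\,k\ge1}$ be independent uniform signs. The $k$th firing
of $x$ moves an oil particle to $x+X^x_k$ and a water particle to $x+Y^x_k$.
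Thus
\[
A_x(k)=\sum_{i=1}^kX^x_i,\qquad B_x(k)=\sum_{i=1}^kY^x_i\qquad(k\ge0).
\]
We perform the firings of each round one at a time, from left to right, and let
$\tau=\sum_xu(x)$ be their total number. The site of each firing is determined
by the signs already used, and the firing reads two unused signs. Given the
past, these two signs are therefore independent and uniform. This is all we need
to know about the order of firings, so the proofs apply equally to the leftmost
rule of \cite{CGHL}. (In fact $u$ does not depend on the order \cite{BL}.)

\subsection{Balance equations}

Write $\Delta g(x)=g(x-1)-2g(x)+g(x+1)$, let $\delta_0$ be the indicator of the
origin, and suppose that $\tau<\infty$. Set
\[
a(x)=A_x(u(x)),\qquad b(x)=B_x(u(x)).
\]
In total, $x$ sends $\frac12(u(x)\pm a(x))$ oil particles to $x\pm1$. So the net
flow $J(x)$ of oil from $x$ to $x+1$ satisfies
\begin{equation}\label{e.flow}
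2J(x)=u(x)-u(x+1)+a(x)+a(x+1).
\end{equation}
This flow is the change in the number of oil particles in $(x,\infty)$, and so
$|J(x)|\le n$.

\begin{lemma}\label{l.balance}
If $\tau<\infty$, then for every $x\in\Z$,
\[
\Delta u(x)+2n\delta_0(x)=\max\{a(x+1)-a(x-1),\;b(x+1)-b(x-1)\}.
\]
\end{lemma}

\begin{proof}
The final number of oil particles at $x$ is $n\delta_0(x)+J(x-1)-J(x)$. By
\eqref{e.flow}, twice this number is
\[
\Delta u(x)+2n\delta_0(x)-\big(a(x+1)-a(x-1)\big).
\]
The same holds for water, with $b$ in place of $a$. The smaller of the two final
numbers is zero.
\end{proof}

\subsection{Constant convention}

From now on $C$ denotes an absolute constant, not necessarily the same at each
appearance, and $O(z)$ denotes a quantity of absolute value at most $Cz$. We
write $\|g\|=\sup_{x\in\Z}|g(x)|$.

\section{Preliminary bound on the stopping time}\label{s.time}

We count the firings using two quadratic functions of the configuration. One is
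the sum of the squared positions, a standard tool in chip-firing (see, e.g.,
\cite{ALSSTW}). The other is the one-dimensional Coulomb energy, with oil and
water as opposite charges.

\begin{lemma}\label{l.time}
We have $\E\tau\le4n^3$. In particular, $\tau<\infty$ almost surely.
\end{lemma}

\begin{proof}
For a configuration with particles at $z_1,\dots,z_{2n}$, let $G(x)$ be the
number of oil particles minus the number of water particles in $(x,\infty)$, and
put
\[
V=\sum_{i=1}^{2n}z_i^2,\qquad Q=\sum_{x\in\Z}G(x)^2.
\]
Since the species are equally numerous,
$G(x)=\sum_i\pm(\one_{\{z_i>x\}}-\one_{\{0>x\}})$, with $+$ for oil and $-$ for
water. Hence $\sum_x|G(x)|\le\sum_i|z_i|\le\sqrt{2nV}$. Also $|G|\le n$, so
\begin{equation}\label{e.QV}
Q\le n\sqrt{2nV}.
\end{equation}

Initially $V=Q=0$. A firing at $x$ with signs $X,Y$ adds $2x(X+Y)+2$ to $V$. It
adds $D=(X-Y)/2$ to both $G(x-1)$ and $G(x)$ and leaves the other values of $G$
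unchanged, so it adds $2D\,(G(x-1)+G(x))+2D^2$ to $Q$. Given the past, the
increments of $V$ and $Q$ thus have means $2$ and $1$.

Fix an integer $t\ge1$ and let $T=\E\min(t,\tau)$. After $\min(t,\tau)$ firings
we have $\E V=2T$ and $\E Q=T$. By \eqref{e.QV} and Jensen's inequality,
$T\le n\sqrt{4nT}$, that is, $T\le4n^3$. Now let $t\to\infty$.
\end{proof}

\section{Scaling limit for the odometer}\label{s.shape}

\subsection{Notation}

Let $f(z)=\sqrt{2z/\pi}$ for $z\ge0$, and note that
$|f(z)-f(z')|\le\sqrt{|z-z'|}$. Define
\[
M_y(k)=\max\{A_{y+1}(k)-A_{y-1}(k),\;B_{y+1}(k)-B_{y-1}(k)\}.
\]
This is the right side of Lemma~\ref{l.balance} at $y$, with both odometer
values replaced by $k$. The two entries of the maximum have mean zero, and their
difference is a sum $S$ of $4k$ independent uniform signs. The classical formula
for $\E|S|$ and Stirling's approximation give
\begin{equation}\label{e.mean}
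\mu(k):=\E M_y(k)=\tfrac12\E|S|=2k\binom{4k}{2k}2^{-4k}=f(k)+O(1).
\end{equation}

Next we record the properties of $W(x)=\frac1{72\pi}(R-|x|)_+^4$ that we need.
Since $R^3=18\pi n<64n$, we have $0\le W\le W(0)=nR/4<n^{4/3}$. Away from the
origin, $|W'|\le n$ and
\[
W''(x)=\tfrac1{6\pi}(R-|x|)_+^2=f(W(x)),
\]
while $W'(0\pm)=\mp n$. So $W(x)+n|x|$ is twice continuously differentiable on
$\R$, with second derivative $f(W)$. Applying Taylor's theorem to this function,
we find that for each $y\in\Z$,
\begin{equation}\label{e.W}
\Delta W(y)+2n\delta_0(y)=f(W(y'))\quad\text{for some real }y'\in[y-1,y+1].
\end{equation}

\subsection{The bad events}

Fix $\lambda\ge1$ and put $N=e^\lambda$. We assume that $N\ge4n^3$, since
otherwise Theorem~\ref{t.shape} holds trivially with any $C\ge4$. In the
following definitions $x,j,k,\ell$ range over the integers with
\[
|x|\le3N,\qquad 0\le j,k\le N,\qquad 1\le\ell\le N.
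\]
\begin{itemize}
\item $\B_0$ is the event that $\tau>N$.
\item $\B_1$ is the event that, for some $x,j,k$,
\[
\max\{|A_x(j)-A_x(k)|,\,|B_x(j)-B_x(k)|\}>\lambda\sqrt{|j-k|}.
\]
\item $\B_2$ is the event that, for some $x,k,\ell$,
\[
\bigg|\frac1\ell\sum_{y=x}^{x+\ell-1}M_y(k)-\mu(k)\bigg|>\lambda\sqrt{k/\ell}.
\]
\end{itemize}
Let $\G$ be the event that none of the three occurs.

\begin{lemma}\label{l.bad}
$\P(\G^c)\le Cn^3e^{-\lambda}$.
\end{lemma}

The events $\B_1$ and $\B_2$ concern independent signs and make no reference to
the dynamics, so this is a routine union bound. It is given in
Appendix~\ref{s.app}. The rest of this section is deterministic.

\subsection{Regularity of the odometer}

Assume that $\G$ occurs. Define a height and a block length by
\[
H=\max\{n^{4/3},\|u\|\},\qquad \ell=\lfloor H^{1/8}\rfloor.
\]
Both $u$ and $W$ take values in $[0,H]$. Since $\tau\le N$ and $4n^3\le N$, we
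have $1\le\ell\le H\le N$, and both functions vanish outside $[-N,N]$. As $\B_1$
does not occur, it follows that
\begin{equation}\label{e.ab}
\|a\|,\ \|b\|\le\lambda\sqrt H.
\end{equation}
Now \eqref{e.flow} and $|J|\le n$ give, for all $x\in\Z$,
\[
|u(x+1)-u(x)|\le2n+2\lambda\sqrt H\le4\lambda H^{3/4}.
\]
Moreover $W$ has Lipschitz constant $n\le H^{3/4}$. Therefore
\begin{equation}\label{e.reg}
|u(y)-u(x)|\le4\lambda H^{7/8}\quad\text{and}\quad|W(y)-W(x)|\le H^{7/8}
\qquad\text{whenever }|y-x|\le\ell,
\end{equation}
where in the second inequality $y$ need not be an integer.

\subsection{The averaged equation}

Let $v=u-W$, and let
\[
\bar v(x)=\frac1\ell\sum_{y=x}^{x+\ell-1}v(y)
\]
be its block average. Then $\bar v$ vanishes outside $[-2N,2N]$, and by
\eqref{e.reg},
\begin{equation}\label{e.smooth}
\|v-\bar v\|\le5\lambda H^{7/8}.
\end{equation}

\begin{lemma}\label{l.avg}
On $\G$, for every integer $x$ with $|x|\le2N$,
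\[
\Delta\bar v(x)=f(u(x))-f(W(x))+O(\lambda^2H^{7/16}).
\]
\end{lemma}

\begin{proof}
Put $k=u(x)$. If $|y-x|\le\ell$, then by \eqref{e.reg} and because $\B_1$ does
not occur,
\[
|a(y)-A_y(k)|,\ |b(y)-B_y(k)|\le\lambda\sqrt{|u(y)-k|}\le2\lambda^2H^{7/16}.
\]
So for $x\le y\le x+\ell-1$, Lemma~\ref{l.balance} gives
\[
\Delta u(y)+2n\delta_0(y)=M_y(k)+O(\lambda^2H^{7/16}).
\]
For the same $y$, \eqref{e.W} and \eqref{e.reg} give
\[
\Delta W(y)+2n\delta_0(y)=f(W(x))+O(H^{7/16}).
\]
Subtracting and averaging over $y$, we obtain
\[
\Delta\bar v(x)=\frac1\ell\sum_{y=x}^{x+\ell-1}M_y(k)-f(W(x))
+O(\lambda^2H^{7/16}).
\]
Outside $\B_2$ such averages are controlled for all values of $k$ and $\ell$ up
to $N$, and in particular for our random ones. Together with \eqref{e.mean},
this shows that the average equals $f(k)+O(1+\lambda\sqrt{H/\ell})$. Finally,
$\sqrt{H/\ell}\le2H^{7/16}$.
\end{proof}

\subsection{Proof of Theorem \ref{t.shape}}

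We work on $\G$. Choose an integer $x\in[-2N,2N]$ and a sign $\sigma$ with
$\sigma\bar v(x)=\|\bar v\|$. Then $\sigma\bar v$ attains its maximum at $x$, so
$\sigma\Delta\bar v(x)\le0$. By Lemma~\ref{l.avg},
\[
\sigma\big(\sqrt{u(x)}-\sqrt{W(x)}\big)\le C\lambda^2H^{7/16}.
\]
Multiplying by $\sqrt{u(x)}+\sqrt{W(x)}$, which lies in $[0,2\sqrt H]$, we get
$\sigma v(x)\le C\lambda^2H^{15/16}$. Two applications of \eqref{e.smooth} now
give
\begin{equation}\label{e.self}
\|v\|\le\sigma v(x)+10\lambda H^{7/8}\le C\lambda^2H^{15/16}.
\end{equation}

It remains to eliminate $H$. Since $W\le n^{4/3}$, we have $H\le n^{4/3}+\|v\|$.
If $\|v\|\le n^{4/3}$, then $H\le2n^{4/3}$, and \eqref{e.self} yields
$\|v\|\le C\lambda^2n^{5/4}$. Otherwise $H\le2\|v\|$, and \eqref{e.self} yields
$\|v\|^{1/16}\le C\lambda^2$. In both cases
\begin{equation}\label{e.final}
\|u-W\|\le C\lambda^{32}n^{5/4}\qquad\text{on }\G.
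\end{equation}
Lemma~\ref{l.bad} completes the proof. \qed

\section{Proofs of Theorem \ref{t.order} and the corollaries}\label{s.conseq}

\subsection{Proof of Theorem \ref{t.order}}

Take $\lambda=n^{1/400}$ in Theorem~\ref{t.shape}. Since $32/400<1/12$, we have
$C\lambda^{32}n^{5/4}=o(n^{4/3})$. With $\epsilon=1/401$, we have
$Cn^3e^{-\lambda}<e^{-n^\epsilon}$ for large $n$. Now $W\le w(0)n^{4/3}$
everywhere, and $W(x)\ge w(\frac12)n^{4/3}$ for $|x|\le\frac12n^{1/3}$. As
$w(0)=0.95\ldots<1$ and $w(\frac12)=0.54\ldots>\frac12$, both parts of the
theorem hold, with the constants $C=1$ and $c=\frac12$. \qed

\subsection{Proof of Corollary \ref{c.limit}}

Integrating the tail bound of Theorem~\ref{t.shape} gives
\[
\E\|u-W\|\le Cn^{5/4}(\log2n)^{32}=o(n^{4/3}).
\]
Hence $\|\E u-W\|$ and $\E\|u-\E u\|$ are both $o(n^{4/3})$. The two claims
follow from Markov's inequality and the uniform continuity of $w$. \qed

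\subsection{Proof of Corollary \ref{c.spread}}

Take $\lambda=n^{2\delta}$, where $0<64\delta<\alpha-15/16$. Let $n$ be large,
so that $e^\lambda\ge4n^3$ and $\P(\G^c)<e^{-n^\delta}$, and work on $\G$. Put
$m=\lfloor R\rfloor$ and $s=\lfloor n^{5/16}\rfloor\le m$. For $x\ge0$, the flow
$J(x)$ is the final number of oil particles in $(x,\infty)$, so it is
nonincreasing in $x$. By \eqref{e.flow} and \eqref{e.ab},
\[
2sJ(m)\le\sum_{x=m-s}^{m-1}2J(x)\le u(m-s)+2s\lambda\sqrt H.
\]
Since $W(m-s)\le(s+1)^4$, the bound \eqref{e.final} gives
$u(m-s)\le C\lambda^{32}n^{5/4}$. It also gives $H\le C\lambda^{32}n^{4/3}$.
Thus $J(m)\le C\lambda^{32}n^{15/16}$. The same computation applies to water and
to the negative half-line, so $F(R)\le C\lambda^{32}n^{15/16}\le n^\alpha$. \qed

\section{Open Questions}\label{s.open}

The following three questions from \cite[Section 7]{CGHL} are not settled here.

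\subsection{The extreme particles}

Corollary~\ref{c.spread} allows a small fraction of the particles to stop beyond
$R$. Is the final position of the rightmost particle asymptotic to $R$?

\subsection{Fluctuations}

The standard deviation of $u$ in the bulk is predicted to have order $n^{7/6}$.
Our exponent $5/4$ comes from balancing the two errors in Lemma~\ref{l.avg}, and
we do not expect it to be sharp.

\subsection{Higher dimensions}

Lemma~\ref{l.balance} and the maximum principle have direct analogues on $\Z^d$.
Our gradient bound, on the other hand, uses the fact that each edge disconnects
$\Z$. Is there a substitute showing that the odometer on $\Z^d$ varies slowly
away from the origin?

\appendix
\section{Appendix: concentration estimates}\label{s.app}

We use McDiarmid's bounded differences inequality \cite[Lemma 1.2]{McD}. Let $Z$
be a function of $m$ independent random variables, and suppose that changing any
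one of them changes $Z$ by at most $K$. Then for all $r>0$,
\begin{equation}\label{e.mcd}
\P(|Z-\E Z|\ge r)\le2\exp\Big(-\frac{2r^2}{mK^2}\Big).
\end{equation}

\begin{proof}[Proof of Lemma \ref{l.bad}]
By Lemma~\ref{l.time} and Markov's inequality, $\P(\B_0)\le4n^3e^{-\lambda}$.

For $\B_1$ we may assume $j\ne k$. Apply \eqref{e.mcd} to $A_x(j)-A_x(k)$ and to
$B_x(j)-B_x(k)$, with $m=|j-k|$, $K=2$ and $r=\lambda\sqrt m$. Each triple
$(x,j,k)$ contributes probability at most $4e^{-\lambda^2/2}$.

For $\B_2$ we may assume $k\ge1$. The sum $Z=\sum_{y=x}^{x+\ell-1}M_y(k)$ has
mean $\ell\mu(k)$ and is a function of $2k(\ell+2)\le6k\ell$ signs. Changing one
sign affects at most two of its terms, each by at most $2$, so we may take
$K=4$. By \eqref{e.mcd} with $r=\lambda\sqrt{k\ell}$, each triple $(x,k,\ell)$
contributes probability at most $2e^{-\lambda^2/48}$.

There are at most $CN^3=Ce^{3\lambda}$ triples of either kind. Since
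$4\lambda-\lambda^2/48$ is bounded above,
\[
\P(\B_1\cup\B_2)\le Ce^{3\lambda-\lambda^2/48}\le Ce^{-\lambda}.\qedhere
\]
\end{proof}

\end{document}
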